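\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\HHH}{{\mathfrak H}}
\newcommand{\EEE}{{\mathscr E}}
\newcommand{\MMM}{{\mathscr M}}
\newcommand{\SSS}{{\mathscr S}}
\newcommand{\PPP}{{\mathscr P}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Products of Eisenstein series and central $L$-values]
{Products of weight one Eisenstein series and central values of $L$-functions}
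\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F11, 11F25, 11F67}
\keywords{Eisenstein series, toric modular forms, periods, special values of $L$-functions}

\begin{abstract}
Borisov and Gunnells proved that the pairwise products of the weight one
Eisenstein series $s_{a/l}$ on $\Gamma_1(l)$ span the direct sum of a space of
Eisenstein series and the space generated by the weight two cusp eigenforms
with $L(f,1)\neq0$. We give a short proof of this theorem for all levels,
including the direct sum decomposition. It rests on one unfolding of a
Petersson product and one computation of constant terms.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Fix an integer $l>1$, and write $\MMM(l)=\SSS(l)\oplus\EEE(l)$ for the
decomposition of the weight two modular forms on $\Gamma=\Gamma_1(l)$ into cusp
forms and Eisenstein series. A cusp form $f$ that is an eigenform of the Hecke
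operators $T_p$, $p\nmid l$, has \emph{analytic rank zero} if $L(f,1)\neq0$. We
denote the span of these eigenforms by $\SSS_0(l)$. Let $\vartheta(z,\tau)$ be
the odd Jacobi theta function, and for $a\in\ZZ$ put
\[
s_a(\tau)=s_{a/l}(\tau)=\frac1{2\pi\ii}(\partial_z\log\vartheta)\Bigl(\frac al,\tau\Bigr)
\quad\text{if }l\nmid a,\qquad s_a=0\quad\text{if }l\mid a.
\]
These are Eisenstein series of weight one on $\Gamma$. Let
$\PPP(l)\subseteq\MMM(l)$ be the span of the products $s_as_b$. For $l\geq5$ it
is the space of weight two toric forms of \cite{BG1}.

\subsection{}
The purpose of this paper is to give a short proof (Theorem~\ref{main}) of the
equality
\[
\PPP(l)=\SSS_0(l)\oplus\bigl(\PPP(l)\cap\EEE(l)\bigr),
\]
which is due to Borisov and Gunnells \cite[Theorem 4.11]{BG2}. Their proof uses
toric geometry to construct a Hecke-equivariant map on Manin symbols. It also
needs the stability of toric forms under Hecke operators, the Fricke involution
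and liftings \cite{BG1}, a formula for the intersection pairing, Merel's
description of the Hecke action, and a combinatorial identity between
$q$-series. We use none of these. Our inputs are the classical properties of
Eisenstein series, of the Weierstrass functions, of Hecke operators and of
newforms, and we state them where they are needed.

\subsection{}
First, in \S\ref{periods} we consider the endomorphism
$\Lambda=\sum_nT_nn^{-s}|_{s=1}$ of $\SSS(l)$. We show that for every cusp form
$f$ and coprime $a,b$, the Petersson product $\langle f,s_as_b\rangle$ is a
period of $\Lambda f$ (Proposition~\ref{formula}). Adding products along a
continued fraction, we obtain forms in $\PPP(l)$ that detect whether
$\Lambda f$ vanishes.

Next, in \S\ref{constant} we compute the constant terms of these sums, and find
that their cuspidal components still lie in $\PPP(l)$
(Proposition~\ref{split}). This step takes the place of Hecke stability.

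Finally, in \S\ref{rank} we check that $\ker\Lambda$ is the orthogonal
complement of $\SSS_0(l)$, and the theorem follows by linear algebra. Oldforms
and newforms are treated together.

\subsection{}
Proving that products of Eisenstein series span, by showing that a form
orthogonal to them gives rise to a form with vanishing periods, is the
classical method in level one \cite{Rankin,KZ}. The possibility of a
Rankin--Selberg proof of Theorem~\ref{main} is raised in the introduction of
\cite{BG2}. Dickson and Neururer \cite{DN} proved in this way an analogue
modulo Eisenstein series, for a different family of products on $\Gamma_0(N)$
with $N=p^aq^bN'$ and $N'$ squarefree.

The work closest to ours is that of Khuri-Makdisi and Raji. The idea of
unfolding both Eisenstein series at once is theirs
\cite[Proposition 2.5]{KR}, and the integral to which it leads goes back to
Cohen (see \cite{KZ}). They obtain an infinite sum of periods on $\Gamma(N)$ and
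use it to explain the Manin relations among products. What we add in
\S\ref{periods} is that for $s_as_b$ this sum is exactly the Hecke series
$\Lambda$. The use of continued fractions is Manin's \cite{Manin}. Sums of
products along continued fractions, corrected by Eisenstein series of weight
two, occur as values of a theta lift in the work of Branchereau \cite{Br}, who
deduces that the newforms of analytic rank zero lie in the span of products and
Eisenstein series. These papers do not prove the full statement of
Theorem~\ref{main}, and we know of no earlier proof of it besides that of
\cite{BG2}.

\section{Periods and Petersson products}\label{periods}

\subsection{}
There are no cusp forms of weight two for $l\leq4$, so we assume $l\geq5$ until
Theorem~\ref{main}. In particular $-1\notin\Gamma$. Write $\tau=x+\ii y$ for a
point of the upper halfplane $\HHH$, and put
\[
\langle f,F\rangle=\int_{\Gamma\backslash\HHH}f\,\overline F\,dx\,dy,
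\qquad f\in\SSS(l).
\]
A form in $\MMM(l)$ lies in $\EEE(l)$ if and only if it is orthogonal to
$\SSS(l)$, and $\EEE(l')\subseteq\EEE(l)$ for $l'\mid l$.

For $n\geq1$ let $\Delta_n$ be the set of integer matrices of determinant $n$
congruent to $\mat1*0*$ modulo $l$. The Hecke operators are defined by
\[
(T_nf)(\tau)\,d\tau=\sum_{\delta\in\Gamma\backslash\Delta_n}f(\delta\tau)\,d(\delta\tau).
\]
They commute, $T_{mn}=T_mT_n$ for coprime $m,n$, and $T_{p^r}=T_p^r$ for primes
$p\mid l$. Moreover, the $m$th Fourier coefficient of $T_nf$ equals the $n$th
Fourier coefficient of $T_mf$ \cite[Chapter VII]{Lang}.

\begin{definition}\label{lambda}
Let $\Lambda(s)=\sum_{n\geq1}n^{-s}T_n$, acting on $\SSS(l)$, and let
$\Lambda=\Lambda(1)$.
\end{definition}

The $m$th Fourier coefficient of $\Lambda(s)f$ is $L(T_mf,s)$, and finitely many
Fourier coefficients serve as coordinates on $\SSS(l)$. Hence the series
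converges absolutely for large $\operatorname{Re}s$ and continues to an entire
function, so $\Lambda$ is well defined.

\subsection{}
For $h\in\SSS(l)$ and $z\in\HHH\cup\PP^1(\QQ)$ put
\[
\Phi_h(z)=\int_{-\bar z}^{z}h(\tau)\,d\tau,
\]
so that $\Phi_h(\infty)=0$. We need the following standard fact about periods.

\begin{lemma}\label{vanish}
If $\Phi_h(\gamma\infty)=0$ for all $\gamma\in\Gamma$, then $h=0$.
\end{lemma}

\begin{proof}
The reflection $z\mapsto-\bar z$ normalizes $\Gamma$, and $h\,d\tau$ is
$\Gamma$-invariant. Therefore
$\Phi_h(\gamma z)=\Phi_h(z)+\Phi_h(\gamma\infty)=\Phi_h(z)$. Thus $\Phi_h$ is a
continuous function on the compact curve $X_1(l)$. It is harmonic away from the
cusps, hence everywhere, and so it is constant. This gives
$h=\partial\Phi_h/\partial z=0$.
\end{proof}

\subsection{}
For $(u,v)\in\ZZ^2$ and $\operatorname{Re}t>1/2$ consider the series
\[
E_{u,v}(\tau,t)=\frac l{2\pi\ii}
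\sum_{\substack{(m,n)\equiv(u,v)\bmod l\\(m,n)\neq(0,0)}}
\frac{y^t}{(m\tau+n)\,|m\tau+n|^{2t}}.
\]
Reindexing shows that $E_{0,0}=0$, and that $E_{u,v}|\sigma=E_{(u,v)\sigma}$ for
the weight one action of $\sigma\in SL_2(\ZZ)$. The next result is due to
Kronecker and Hecke; see \cite{Hecke}, \cite[Chapter VIII]{Weil} and
\cite[\S9]{Shimura}.

\begin{theorem}\label{classical}
The series $E_{u,v}(\tau,t)$ continues to an entire function of $t$. For $t$ in
a compact set, it is $O(y^N)$ for some $N$, uniformly in $t$ and in the region
$y\geq1/2$. If $(u,v)\not\equiv(0,0)\bmod l$, then
\begin{equation}\label{kronecker}
E_{u,v}(\tau,0)=\frac1{2\pi\ii}(\partial_z\log\vartheta)
\Bigl(\frac{u\tau+v}l,\tau\Bigr)+\frac ul.
\end{equation}
\end{theorem}

In particular $s_a=E_{0,a}(\,\cdot\,,0)$ for all $a$. We can now compute the
Petersson product of any cusp form with $s_as_b$. A fraction with zero
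denominator denotes the cusp $\infty$.

\begin{proposition}\label{formula}
Let $a,b,c,d$ be integers with $ad-bc=1$. Then for all $f\in\SSS(l)$,
\[
\langle f,s_as_b\rangle=\frac l{4\pi}
\Bigl(\Phi_{\Lambda f}\Bigl(\frac a{lc}\Bigr)-\Phi_{\Lambda f}\Bigl(\frac b{ld}\Bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Let $t$ be real and large, and let $X(a,b)$ be the set of integer matrices
$A=\mat{m_1}{n_1}{m_2}{n_2}\equiv\mat0a0b\bmod l$ with both rows nonzero. Then
\[
E_{0,a}E_{0,b}=-\frac{l^2}{4\pi^2}\sum_{A\in X(a,b)}K_A,\qquad
K_A=\frac{y^{2t}}{j_1j_2\,|j_1j_2|^{2t}},\quad j_i=m_i\tau+n_i,
\]
and $K_A|\sigma=K_{A\sigma}$ in weight two. The sum $\sum|K_A|$ has polynomial
growth at every cusp, while $f$ decays exponentially. So we may compute
$\langle f,\sum K_A\rangle$ one right $\Gamma$-orbit at a time. The orbit of
$A$, with stabilizer $\Gamma_A$, contributes the absolutely convergent integral
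\[
I_A=\int_{\Gamma_A\backslash\HHH}f\,\overline{K_A}\,dx\,dy.
\]

Suppose $\det A=0$. Choose $\sigma\in SL_2(\ZZ)$ such that the first column of
$A\sigma$ is zero. Then $K_{A\sigma}$ is a constant multiple of $y^{2t}$, and
$\sigma^{-1}\Gamma_A\sigma$ is generated by a translation $\tau\mapsto\tau+w$
with $w>0$. As $f$ is cuspidal, $\int_0^w(f|\sigma)\,dx=0$, and so $I_A=0$.

Suppose $\det A=D>0$, so that $\Gamma_A$ is trivial. Substitute
$z=A\tau=j_1/j_2=r\ee^{\ii\varphi}$, and write $f(\tau)\,d\tau=g(z)\,dz$. We have
$\sin\varphi=Dy/|j_1j_2|$ and $dz/z=D\,d\tau/(j_1j_2)$. Hence
$K_A\,d\tau=D^{-1-2t}(\sin\varphi)^{2t}\,dz/z$, and
\[
I_A=D^{-1-2t}\int_0^\pi(\sin\varphi)^{2t}
\int_0^\infty g(r\ee^{\ii\varphi})\,\ee^{\ii\varphi}\,dr\,d\varphi
=C(t)\,D^{-1-2t}\int_{A^{-1}0}^{A^{-1}\infty}f\,d\tau,
\]
where $C(t)=\int_0^\pi(\sin\varphi)^{2t}d\varphi$. Indeed, the inner integral is
that of $g\,dz$ along a ray from the cusp $0$ to the cusp $\infty$, and it does
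not depend on the ray.

To list the orbits of positive determinant, put
\[
A_0=\begin{pmatrix}-c&a\\-d&b\end{pmatrix}\begin{pmatrix}l&0\\0&1\end{pmatrix},
\qquad\text{so that}\quad A_0^{-1}0=\frac a{lc},\quad A_0^{-1}\infty=\frac b{ld}.
\]
The first factor lies in $SL_2(\ZZ)$ and carries $\mat0001$ to $\mat0a0b$ by left
multiplication. So the integer matrices $A\equiv\mat0a0b$ are exactly the
products $A_0B$ with $B$ integral and $B\equiv\mat**01$. Those $B$ of
determinant $n>0$ are exactly the adjugates of the matrices
$\delta\in\Delta_n$. Thus the orbits $A\Gamma$ of positive determinant
correspond bijectively to the cosets $\Gamma\delta\subseteq\Delta_n$, $n\geq1$.
Here $D=ln$, and $A^{-1}$ acts on the cusps as $\delta A_0^{-1}$. By the
definition of $T_n$, these orbits together contribute
\[
C(t)\,l^{-1-2t}\int_{a/(lc)}^{b/(ld)}h_t\,d\tau,\qquad h_t=\Lambda(1+2t)f.
\]

Changing the sign of the first row of $A$ changes the sign of $K_A$, and
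identifies the matrices of negative determinant in $X(a,b)$ with those of
positive determinant in $X(-a,b)$. We must therefore subtract the same
expression with $(a,b,c,d)$ replaced by $(-a,b,c,-d)$, which negates both
endpoints. Altogether
\[
\bigl\langle f,E_{0,a}(\,\cdot\,,t)E_{0,b}(\,\cdot\,,t)\bigr\rangle
=\frac{C(t)\,l^{1-2t}}{4\pi^2}
\Bigl(\Phi_{h_t}\Bigl(\frac a{lc}\Bigr)-\Phi_{h_t}\Bigl(\frac b{ld}\Bigr)\Bigr).
\]
Both sides are real analytic for $t>-1/2$, the left one by
Theorem~\ref{classical}. It remains to set $t=0$ and use $C(0)=\pi$.
\end{proof}

\begin{definition}
A \emph{chain} is a sequence $(a_0,c_0),\dots,(a_k,c_k)$ in $\ZZ^2$ such that
$a_ic_{i+1}-a_{i+1}c_i=1$ for $0\leq i<k$. The \emph{form of the chain} is
$F=\sum_{i=0}^{k-1}s_{a_i}s_{a_{i+1}}\in\PPP(l)$.
\end{definition}

For the form $F$ of a chain, Proposition~\ref{formula} telescopes to
\begin{equation}\label{telescope}
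\langle f,F\rangle=\frac l{4\pi}
\Bigl(\Phi_{\Lambda f}\Bigl(\frac{a_0}{lc_0}\Bigr)
-\Phi_{\Lambda f}\Bigl(\frac{a_k}{lc_k}\Bigr)\Bigr).
\end{equation}

\section{Constant terms}\label{constant}

\subsection{}
We begin by exhibiting some Eisenstein series in $\PPP(l)$. Let $\wp$ and
$\zeta$ be the Weierstrass functions of the lattice $\ZZ\tau+\ZZ$. For
$l\nmid a$, the division value $\wp_a=(2\pi\ii)^{-2}\wp(a/l)$ lies in $\EEE(l)$
\cite[\S4.6]{DS}. The addition theorem \cite[\S20.41]{WW} states that
\[
\bigl(\zeta(z)+\zeta(w)-\zeta(z+w)\bigr)^2=\wp(z)+\wp(w)+\wp(z+w).
\]
Since $\zeta(z)-\partial_z\log\vartheta$ is proportional to $z$, it gives
\begin{equation}\label{addition}
(s_a+s_b-s_{a+b})^2=\wp_a+\wp_b+\wp_{a+b}
\qquad\text{if }a,\ b,\ a+b\not\equiv0\bmod l.
\end{equation}
The next lemma is known (cf.\ \cite[\S3]{BG2}), and we include a proof.

\begin{lemma}\label{eis}
If $l\nmid a$, then $\wp_a$ and $s_a^2$ lie in $\PPP(l)\cap\EEE(l)$.
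\end{lemma}

\begin{proof}
Work modulo $\PPP(l)$. By \eqref{addition} with $b=1$ and induction on $a$, for
$0<a<l$ we have $\wp_a\equiv\wp_1$ if $a$ is odd and $\wp_a\equiv-2\wp_1$ if $a$
is even. As $l\geq5$, we may also take $a=b=2$, which gives $-6\wp_1\equiv0$.
So every $\wp_a$ lies in $\PPP(l)$.

To see that $s_a^2$ is an Eisenstein series, reduce $a/l$ to lowest terms. If
the denominator is at most $4$, there are no cusp forms of that level and we
are done. So we may assume that $ad-lc=1$ for some $c,d$. The chains
$(a,c),(a+l,c+d),(l,d)$ and $(a,c),(l,d)$ have the same ends, and their forms
are $s_a^2$ and $0$. By \eqref{telescope}, $s_a^2$ is orthogonal to $\SSS(l)$.
\end{proof}

\subsection{}
The cosets $\Gamma\sigma$ in $SL_2(\ZZ)$ are indexed by their bottom rows
modulo $l$, that is, by the pairs $(u,v)\in(\ZZ/l\ZZ)^2$ with $\gcd(u,v,l)=1$.
For a modular form $F$ on $\Gamma$, let $F[u,v]$ be the constant term of
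$F|\sigma$. In weight two we have $F[-u,-v]=F[u,v]$.

Define an odd function $\beta_1$ and an even function $\beta_2$ on $\ZZ/l\ZZ$ by
$\beta_1(0)=0$ and
\[
\beta_1(u)=\frac ul-\frac12\quad(0<u<l),\qquad
\beta_2(u)=\frac{u^2}{l^2}-\frac ul+\frac16\quad(0\leq u<l).
\]
We have $s_a|\sigma=E_{au,av}(\,\cdot\,,0)$ and
$\wp_a|\sigma=(2\pi\ii)^{-2}\wp((au\tau+av)/l)$. Let $z=\xi\tau+\eta$ be a point
outside the lattice, with $0\leq\xi<1$ and $\eta$ real and fixed. As
$y\to\infty$, the usual $q$-expansions give
\[
\partial_z\log\vartheta=\pi\cot\pi z+o(1),\qquad
\wp(z)=\frac{\pi^2}{\sin^2\pi z}-\frac{\pi^2}3+o(1).
\]
Together with \eqref{kronecker}, this yields the following constant terms at
$(u,v)$, for $l\nmid a$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
&au\neq0&au=0\\ \hline
s_a&\beta_1(au)&\frac1{2\ii}\cot(\pi av/l)\\
\wp_a&\frac1{12}&\frac1{12}-\frac14\sin^{-2}(\pi av/l)\\
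s_a^2-\wp_a&\beta_2(au)&\beta_2(0)
\end{array}
\end{equation}

\begin{lemma}\label{span}
The functions $u\mapsto\beta_2(au)$, $a\in\ZZ/l\ZZ$, span the even functions on
$\ZZ/l\ZZ$. The functions $v\mapsto\sin^{-2}(\pi av/l)$, $a\in(\ZZ/l\ZZ)^*$, span
the even functions on $(\ZZ/l\ZZ)^*$.
\end{lemma}

\begin{proof}
Consider the operator $(Z\psi)(u)=\sum_{n\geq1}n^{-2}\psi(nu)$ on even functions
on $\ZZ/l\ZZ$. In the supremum norm $\|Z-1\|\leq\pi^2/6-1<1$, so $Z$ is
invertible. It takes $\cos(2\pi au/l)$ to $\pi^2\beta_2(au)$, which proves the
first claim. It also preserves the space of functions supported on units. If
$a$ and $v$ are units and $\psi$ is the characteristic function of $\{\pm a\}$,
then
\[
(Z\psi)(v^{-1})=\sum_{\substack{n\in\ZZ\\n\equiv av\bmod l}}\frac1{n^2}
=\frac{\pi^2}{l^2\sin^2(\pi av/l)},
\]
which proves the second.
\end{proof}

\begin{proposition}\label{split}
Let $F$ be the form of a chain in which $a_0$ and $a_k$ are prime to $l$. Then
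the cuspidal component of $F$ lies in $\PPP(l)$.
\end{proposition}

\begin{proof}
We first show that for $u\neq0$ the constant term $F[u,v]$ does not depend on
$v$. By \eqref{table} we can write $s_{a_i}[u,v]=\beta_1(a_iu)+\kappa_i$, where
$\kappa_i=0$ unless $a_iu=0$. The hypothesis gives $\kappa_0=\kappa_k=0$, and
$\kappa_i\kappa_{i+1}=0$ because $a_i$ and $a_{i+1}$ are coprime. Therefore
\[
F[u,v]=\sum_{i=0}^{k-1}\beta_1(a_iu)\beta_1(a_{i+1}u)
+\sum_{i=1}^{k-1}\kappa_i\bigl(\beta_1(a_{i-1}u)+\beta_1(a_{i+1}u)\bigr).
\]
The vector $(a_{i-1},c_{i-1})+(a_{i+1},c_{i+1})$ has zero determinant with the
primitive vector $(a_i,c_i)$, so it is an integer multiple of it. Hence
$a_iu=0$ implies $a_{i+1}u=-a_{i-1}u$. As $\beta_1$ is odd, the second sum
vanishes, and the first does not involve $v$.

It follows that the function $F[u,v]$, on all pairs $(u,v)$, is the sum of an
even function of $u$ and an even function supported on the pairs $(0,v)$,
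$v\in(\ZZ/l\ZZ)^*$. By \eqref{table} and Lemma~\ref{span}, the first summand is a
linear combination of a constant and the functions $(s_a^2-\wp_a)[u,v]$ with
$l\nmid a$. The second is a linear combination of a constant and the functions
$\wp_a[u,v]$ with $a$ prime to $l$. So by Lemma~\ref{eis} there is a form
$G\in\PPP(l)\cap\EEE(l)$ such that all the constant terms $(F-G)[u,v]$ are
equal. Their common value is zero, since
$\sum_{\sigma\in\Gamma\backslash SL_2(\ZZ)}(F-G)|\sigma$ is a modular form of
weight two and level one, and hence vanishes. Thus $F-G\in\PPP(l)$ is the
cuspidal component of $F$.
\end{proof}

\section{Eigenforms of analytic rank zero}\label{rank}

\subsection{}
For a normalized newform $g=\sum g_nq^n$ of weight two and level $l'\mid l$, let
$V_g$ be the span of the forms $g(d\tau)$ with $d\mid l/l'$. By the theory of
newforms \cite[\S4.6]{Miyake}, the spaces $V_g$ are the joint eigenspaces of the
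$T_p$, $p\nmid l$, and $\SSS(l)$ is their orthogonal direct sum. Each $V_g$ is
stable under all $T_n$, and $T_n$ acts on it by $g_n$ when $n$ is prime to $l$.
The $L$-function of $g(d\tau)$ is $d^{-s}L(g,s)$, so
\begin{equation}\label{szero}
\SSS_0(l)=\bigoplus_{L(g,1)\neq0}V_g.
\end{equation}
In particular $\SSS_0(l')\subseteq\SSS_0(l)$ for $l'\mid l$.

\begin{proposition}\label{kernel}
The operator $\Lambda$ is zero on $V_g$ if $L(g,1)=0$, and is invertible on
$V_g$ otherwise. Consequently $\ker\Lambda$ is the orthogonal complement of
$\SSS_0(l)$ in $\SSS(l)$.
\end{proposition}

\begin{proof}
We claim that $1-p^{-1}T_p$ is invertible on $\SSS(l)$ for every prime
$p\mid l$. Suppose that $T_pf=pf$ with $f\neq0$. Since
$(T_pf)(\tau)=p^{-1}\sum_{j=0}^{p-1}f((\tau+j)/p)$, the function $\phi=y|f|$
satisfies
\[
\phi(\tau)\leq\frac1p\sum_{j=0}^{p-1}\phi\Bigl(\frac{\tau+j}p\Bigr).
\]
This function is $\Gamma$-invariant and tends to zero at the cusps, so it has a
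positive maximum at some $\tau_0$. By the inequality, the maximum is also
attained at $\tau_0/p$, and hence at every $\tau_0/p^r$. These points tend to
the cusp $0$, a contradiction.

On $V_g$, the multiplicativity of the Hecke operators gives
\[
\Lambda(s)\prod_{p\mid l}(1-p^{-s}T_p)=\lambda(s),\qquad
\lambda(s)=\sum_{\gcd(n,l)=1}g_nn^{-s}.
\]
By the Euler product, $\lambda(s)$ is $L(g,s)$ times a Dirichlet polynomial, and
the identity continues to $s=1$. By the claim, the restriction of $\Lambda$ to
$V_g$ is $\lambda(1)$ times an invertible operator. If $L(g,1)=0$, then
$\lambda(1)=0$. If $L(g,1)\neq0$, then $\lambda(1)\neq0$, because the first
Fourier coefficient of $\Lambda g$ is $L(g,1)$. The last assertion follows from
\eqref{szero}.
\end{proof}

\subsection{}
The theorem of Borisov and Gunnells now follows.

\begin{theorem}\label{main}
For every $l>1$, the span $\PPP(l)$ of the products $s_{a/l}s_{b/l}$,
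$0<a,b<l$, satisfies
\[
\PPP(l)=\SSS_0(l)\oplus\bigl(\PPP(l)\cap\EEE(l)\bigr).
\]
\end{theorem}

\begin{proof}
It suffices to show that
$\SSS_0(l)\subseteq\PPP(l)\subseteq\SSS_0(l)\oplus\EEE(l)$. Both inclusions are
trivial for $l\leq4$.

For the second inclusion, consider a product $s_{a/l}s_{b/l}$. Dividing $a,b,l$
by a common factor does not change the product, and can only shrink
$\SSS_0(l)\oplus\EEE(l)$. So we may assume that $\gcd(a,b,l)=1$ and $l\geq5$.
After adding a multiple of $l$ to $b$, we may further assume that
$\gcd(a,b)=1$. Then $s_as_b$ is orthogonal to $\ker\Lambda$ by
Proposition~\ref{formula}, and its cuspidal component lies in $\SSS_0(l)$ by
Proposition~\ref{kernel}.

For the first inclusion, let $f\in\SSS(l)$ be orthogonal to
$\PPP(l)\cap\SSS(l)$. We must show that $f$ is orthogonal to $\SSS_0(l)$. Let
$\gamma\in\Gamma$ have first column $(a,lc)$, so that $a\equiv1\bmod l$. The
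convergents of the continued fraction of $a/c$, taken with suitable signs, form
a chain from $(1,0)$ to $\pm(a,c)$; if $c=0$, the chain has a single term. Let
$F$ be its form. By Proposition~\ref{split} we have $\langle f,F\rangle=0$, and
so $\Phi_{\Lambda f}(\gamma\infty)=0$ by \eqref{telescope}. As $\gamma$ was
arbitrary, Lemma~\ref{vanish} gives $\Lambda f=0$, and
Proposition~\ref{kernel} completes the proof.
\end{proof}

\begin{remark}
The map $\rho$ of \cite[Definition 4.2]{BG2} is $\frac{\ii}{2\pi}\Lambda$, as one
sees by comparing Fourier coefficients. Proposition~\ref{kernel} therefore shows
that its image is all of $\SSS_0(l)$, as was suspected in
\cite[Remark 4.6]{BG2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG1}
L.~A. Borisov and P.~E. Gunnells, \emph{Toric varieties and modular forms},
Invent. Math. \textbf{144} (2001), 297--325.

\bibitem{BG2}
L.~A. Borisov and P.~E. Gunnells, \emph{Toric modular forms and nonvanishing of
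$L$-functions}, J. Reine Angew. Math. \textbf{539} (2001), 149--165.

\bibitem{Br}
R.~Branchereau, \emph{Theta correspondence and the Borisov--Gunnells relations},
preprint (2026), arXiv:2602.01473.

\bibitem{DS}
F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Graduate
Texts in Mathematics 228, Springer, 2005.

\bibitem{DN}
M.~Dickson and M.~Neururer, \emph{Products of Eisenstein series and Fourier
expansions of modular forms at cusps}, J. Number Theory \textbf{188} (2018),
137--164.

\bibitem{Hecke}
E.~Hecke, \emph{Theorie der Eisensteinschen Reihen h\"oherer Stufe und ihre
Anwendung auf Funktionentheorie und Arithmetik}, Abh. Math. Sem. Univ. Hamburg
\textbf{5} (1927), 199--224.

\bibitem{KR}
K.~Khuri-Makdisi and W.~Raji, \emph{Periods of modular forms and identities
between Eisenstein series}, Math. Ann. \textbf{367} (2017), 165--183;
arXiv:1402.1854.

\bibitem{KZ}
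W.~Kohnen and D.~Zagier, \emph{Modular forms with rational periods}, Modular
forms (Durham, 1983), Ellis Horwood, 1984, pp.~197--249.

\bibitem{Lang}
S.~Lang, \emph{Introduction to modular forms}, Springer, 1976.

\bibitem{Manin}
Yu.~I. Manin, \emph{Parabolic points and zeta functions of modular curves},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem{Miyake}
T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem{Rankin}
R.~A. Rankin, \emph{The scalar product of modular forms}, Proc. London Math.
Soc. (3) \textbf{2} (1952), 198--217.

\bibitem{Shimura}
G.~Shimura, \emph{Elementary Dirichlet series and modular forms}, Springer,
2007.

\bibitem{Weil}
A.~Weil, \emph{Elliptic functions according to Eisenstein and Kronecker},
Springer, 1976.

\bibitem{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A course of modern analysis}, 4th ed.,
Cambridge University Press, 1927.

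\end{thebibliography}

\end{document}
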